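\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\case}[1]{\vskip.3\baselineskip\noindent\emph{Case #1:}}

\title{Sparsity of Graphs that Allow Two Eigenvalues\\ with Prescribed Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq 3$ and $1\leq k\leq n/2$, and write $n+2k-2=sk+r$ with $0\leq r<k$. It is shown that a connected graph described by a real symmetric matrix with exactly two eigenvalues, of multiplicities $n-k$ and $k$, has at least $k\binom{s}{2}+rs-2(k-1)$ edges. The bound is attained for all $n$ and $k$, and the extremal graphs are characterized. The case $k=\lfloor n/2\rfloor$ is the sparsity theorem of Barrett et al. In addition, all connected graphs that allow two distinct eigenvalues and have at most $2n-3$ edges are determined.
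\end{abstract}

\section{Introduction}

For a simple graph $G$ on $n$ vertices, let $\mathcal{S}(G)$ be the set of real symmetric $n\times n$ matrices whose nonzero off-diagonal entries occur exactly at the edges of $G$. The least number of distinct eigenvalues of a matrix in $\mathcal{S}(G)$ is denoted by $q(G)$. For $1\leq k\leq n/2$, the graph $G$ \emph{achieves} $[n-k,k]$ if some matrix in $\mathcal{S}(G)$ has exactly two eigenvalues, with multiplicities $n-k$ and $k$.

Barrett, Fallat, Furst, Kenter, Nasserasr, Rooney, Tait and van der Holst \cite{Sparsity} proved that a connected graph on $n\geq3$ vertices with $q(G)=2$ has at least $2n-4$ edges, and at least $2n-3$ edges if $n$ is odd. They also found the extremal graphs: the cube and two families called candles. The $4$-regular graphs with $q(G)=2$ were subsequently classified in \cite{Regular}. The graphs that achieve $[n-k,k]$ are known for $k\leq2$ \cite{Chen,Meagher}, while for $k\geq3$ the known results concern particular families and general obstructions; see \cite{Adm,Fei}.

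We strengthen the theorem of \cite{Sparsity} in two ways. Our main result, Theorem \ref{Main}, gives the minimum number of edges and all extremal graphs for every pair $(n,k)$. The minimum equals the bound of \cite{Sparsity} when $k=\lfloor n/2\rfloor$, and is larger for every other $k$. Theorem \ref{List} extends the characterization in \cite{Sparsity} to graphs of even order with $2n-3$ edges. Neither proof assumes the theorem being strengthened.

A \emph{frame} of dimension $k$ will mean a Parseval frame without zero vectors: a finite family $X=(x_v)_{v\in V}$ of nonzero vectors in a $k$-dimensional real inner product space such that $\sum_v x_vx_v^T=I$. The \emph{graph} of any family of nonzero vectors has an edge $uv$ when $u\neq v$ and $\ip{x_u}{x_v}\neq0$. The family is \emph{connected} if its graph is. The Gram matrices of frames of dimension $k$ are the orthogonal projections of rank $k$ with no zero row. Thus a connected graph achieves $[n-k,k]$ if and only if it is the graph of a frame of dimension $k$; see \cite[Lemma 2.2]{Adm}.

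The following facts are known \cite{Adm,Ahmadi}.

\begin{lemma}\label{Basic}
Let $G$ be a connected graph that achieves $[n-k,k]$.
\begin{enumerate}
\item[(a)] No two nonadjacent vertices have exactly one common neighbor.
\item[(b)] An independent set has at most $k$ vertices. In particular, if $G$ is bipartite then its parts have equal size.
\item[(c)] There are no three independent vertices such that all three pairs have the same two-element set of common neighbors.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P\in\mathcal{S}(G)$ be a projection of rank $k$. For nonadjacent $u$ and $v$ we have $\sum_w P_{uw}P_{vw}=0$, where $w$ runs over their common neighbors. This gives (a). It also gives (c), since $\mathbb{R}^2$ has no three pairwise orthogonal nonzero vectors. For (b), an independent set indexes pairwise orthogonal frame vectors.
\end{proof}

As in \cite{Sparsity}, we count edges using the distance partition from a vertex $v$. Let $N_i$ be the set of vertices at distance $i$ from $v$, and let $N_\epsilon$ be the last nonempty one. The neighbors of $u\in N_i$ in $N_{i-1}$ and $N_{i+1}$ are its \emph{predecessors} and \emph{successors}. An edge inside some $N_i$ is \emph{horizontal}. By Lemma \ref{Basic}(a), a vertex in $N_i$ with $i\geq2$ has at least two predecessors. Let $\beta$ be the sum, over these vertices, of the number of predecessors in excess of two, and let $h$ be the number of horizontal edges. Then
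\begin{equation}\label{BFS}
|E(G)|=2n-2-\deg(v)+\beta+h.
\end{equation}

We use two operations on frames. If $x_u$ and $x_v$ are parallel, they can be \emph{merged} into one vector in the same direction with squared length $\|x_u\|^2+\|x_v\|^2$. The result is a frame of the same dimension with graph $G-u$, and it is connected if $G$ is. This reverses the cloning operation of \cite{Chen}. The second operation removes a \emph{parallel class}, that is, a maximal set of vertices whose vectors are parallel.

\begin{lemma}\label{Deflate}
Let $X$ be a connected frame of dimension $k$ with graph $G$. Let $A$ be a parallel class, let $w$ be a unit vector in its direction, and let $D$ be the set of neighbors of $A$ outside $A$. For $u\notin A$ put $x'_u=x_u-\ip{x_u}{w}w$. Let $G'$ be the graph of these vectors, let $X_1,\ldots,X_c$ be the subfamilies given by its components ($c=0$ if $A=V$), and let $D_j$ be the part of $D$ in $X_j$.
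\begin{enumerate}
\item[(a)] Each $X_j$ is a frame for its span, and the dimensions sum to $k-1$.
\item[(b)] The graphs $G-A$ and $G'$ agree on every pair not contained in $D$. Vertices in different sets $D_j$ are adjacent in $G$.
\item[(c)] For each $j$ we have $\sum_{u\in D_j}\ip{x_u}{w}x'_u=0$ and $|D_j|\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors $x'_u$ are nonzero and form a frame for $w^\perp$, and distinct components span orthogonal subspaces. This proves (a). Part (b) follows from $\ip{x_u}{x_y}=\ip{x'_u}{x'_y}+\ip{x_u}{w}\ip{x_y}{w}$. Projecting the identity $\sum_u\ip{x_u}{w}x_u=w$ onto the span of $X_j$ gives the relation in (c). Since $G$ is connected, (b) shows that $D_j\neq\emptyset$, and then the relation forces $|D_j|\geq2$.
\end{proof}

\section{Candelabrum Constructions}

We first recall the candles of \cite{Sparsity}. Take disjoint sets $L_0,\ldots,L_k$ with $|L_0|=1$ and $|L_i|=2$ for $0<i<k$, and add all edges between consecutive sets. If $k\geq2$ and $|L_k|=1$, this is the \emph{double-ended candle} $G_k$. If $k\geq1$ and $L_k$ is a pair of adjacent vertices, it is the \emph{single-ended candle} $G'_k$. A \emph{chord} is an added edge inside $L_i$ for some $0<i<k$.

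Now let $T$ be a tree with nodes $1,\ldots,k$. For each edge of $T$ take a pair of vertices, called a \emph{joint}. For each node take a possibly empty set of further vertices, called \emph{private}. The \emph{bag} $S_i$ consists of the private vertices of $i$ and the joints of the edges at $i$, and we require $|S_i|\geq3$. Two vertices are adjacent if they lie in a common bag and do not form a joint. We call the resulting connected graph a \emph{candelabrum}, and call it \emph{balanced} if its bag sizes differ by at most one. It satisfies
\begin{equation}\label{Counts}
|V|=\sum_{i=1}^k|S_i|-2(k-1),\qquad |E|=\sum_{i=1}^k\binom{|S_i|}{2}-2(k-1).
\end{equation}
The candles $G_k$ and $G'_k$ are balanced candelabra, with bags $L_{i-1}\cup L_i$.

\begin{lemma}\label{qCandelabrum}
A candelabrum with $k$ bags is the graph of a frame of dimension $k$.
\end{lemma}
\begin{proof}
Root $T$ at a leaf (or at its only node). We give positive weights to the private vertices and the edges of $T$ so that the weights at each node sum to $1$. Working away from the root, divide the weight still needed at a node equally among its private vertices and the edges to its children. Every leaf has a private vertex, so each edge receives weight less than $1$ and the process can be completed.

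Define a vector $w_i$ with support $S_i$ as follows. At a private vertex of weight $\omega$ its entry is $\sqrt\omega$. If $\{u,u'\}$ is the joint of an edge of weight $\omega$ between $i$ and its child $j$, set
\[
w_i(u)=w_i(u')=w_j(u)=-w_j(u')=\sqrt{\omega/2}.
\]
The $w_i$ are orthonormal, so $\sum_iw_iw_i^T$ is a projection of rank $k$. Its entry at a joint is zero. Any other two vertices lie in at most one common bag, so their entry is nonzero exactly when they are adjacent.
\end{proof}

To \emph{extend} a graph at a vertex $v$, add a vertex $v'$ adjacent to the neighbors of $v$, and then add a \emph{tip} $z$ adjacent only to $v$ and $v'$. The extension is \emph{chorded} if the edge $vv'$ is also added, and \emph{plain} otherwise. To \emph{attach a wick} at $v$, make a plain extension at $v$, followed by zero or more plain extensions, each at the latest tip.

\begin{lemma}\label{Extend}
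\begin{enumerate}
\item[(a)] If $H$ is connected and $q(H)=2$, then every extension $G$ of $H$ has $q(G)=2$.
\item[(b)] If $G$ is connected, $q(G)=2$, $n\geq4$, and $G$ has a vertex of degree $2$, then $G$ is an extension of a connected graph $H$ with $q(H)=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a frame with graph $H$. Since $v$ has a neighbor, $\|x_v\|^2=\sum_u\ip{x_u}{x_v}^2>\|x_v\|^4$, so $\|x_v\|<1$. Let $w$ be a unit vector in a new orthogonal direction and let $0<a<1$. Replace $x_v$ by the two vectors $(x_v\pm aw)/\sqrt2$ and give the tip the vector $\sqrt{1-a^2}\,w$. This is a frame. Its graph is the plain extension if $a=\|x_v\|$, and the chorded extension otherwise.

(b) Apply Lemma \ref{Deflate} to the parallel class $A$ of a vertex $z$ of degree $2$. Then $|A\cup D|=3$, and $D\neq\emptyset$ because $n\geq4$. By part (c) of that lemma, $c=1$, $A=\{z\}$, and $D$ consists of two vertices whose vectors in $X_1$ are parallel. Merging them gives a connected frame whose graph $H$ has $n-2\geq2$ vertices. By part (b) of that lemma, $G$ is an extension of $H$.
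\end{proof}

Repeated extension of $K_2$ and $K_3$ settles the question with which \cite{Sparsity} ends.

\begin{corollary}
A candle with any set of chords added has $q=2$.
\end{corollary}

Finally, let $Q_3$ be the cube and let $Q_3^+$ be $K_{4,4}$ with three independent edges deleted. The graphs $Q_3$, $K_{3,3}$ and $K_3\Box K_2$ have $q=2$ by \cite[Section 6]{Ahmadi}. The rows of
\[
\left[\begin{array}{rrrr}1&1&1&0\\1&-1&0&2\\2&0&-2&-1\\1&-3&2&-2\end{array}\right]
\]
are orthogonal. If $B$ is obtained by normalizing them, then $\left[\begin{smallmatrix}O&B\\B^T&O\end{smallmatrix}\right]$ is an orthogonal matrix in $\mathcal{S}(Q_3^+)$, so $q(Q_3^+)=2$.

\section{The Allows Problem with $2n-3$ Edges}

Which graphs allow two eigenvalues when one more edge is available? In the next theorem, the statements about $2n-4$ edges and about odd $n$ are those of \cite[Theorem 3.1]{Sparsity}. Items (2)--(4) complete the list.

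\begin{theorem}\label{List}
Let $G$ be a connected graph on $n\geq3$ vertices with $|E(G)|\leq2n-3$. Then $q(G)=2$ if and only if either $G$ is $Q_3$ or a double-ended candle, in which case $|E(G)|=2n-4$, or $G$ is one of the following graphs with $2n-3$ edges:
\begin{enumerate}
\item[(1)] a single-ended candle;
\item[(2)] a double-ended candle with one chord;
\item[(3)] $Q_3$, or $G_k$ with $k\geq3$, with a wick attached at a vertex of degree $3$;
\item[(4)] $K_{3,3}$, $K_3\Box K_2$ or $Q_3^+$.
\end{enumerate}
Only the graphs in (1) have odd order.
\end{theorem}

Lemma \ref{Extend} reduces the theorem to graphs of minimum degree $\delta(G)\geq3$, which we treat first.

\begin{lemma}\label{Cores}
If $G$ is connected, $q(G)=2$, $\delta(G)\geq3$ and $|E(G)|\leq2n-3$, then $G$ is $Q_3$, $K_{3,3}$, $K_3\Box K_2$ or $Q_3^+$.
\end{lemma}
\begin{proof}
There is a vertex $v$ of degree $3$. Take its distance partition and write $N_1=\{1,2,3\}$. Since $G\neq K_4$, we have $\epsilon\geq2$. By \eqref{BFS}, $\beta+h\leq2$; we think of this as two \emph{units} to be spent on horizontal edges and excess predecessors. A vertex in $N_i$ with $i\geq2$ is \emph{light} if it has two predecessors, and \emph{heavy} otherwise. A vertex without successors is heavy or lies on a horizontal edge, so $N_\epsilon$ spends at least one unit.

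The \emph{type} of a light vertex in $N_2$ is its pair of predecessors. A common successor $z$ of two vertices of different types is heavy. Otherwise a predecessor of just one of the two would have exactly one common neighbor with $z$, contrary to Lemma \ref{Basic}(a). We use Lemma \ref{Basic}(a) without further mention.

\case{1} $N_1$ contains an edge, say $12$.

The other unit is spent in $N_\epsilon$, which is therefore a single heavy vertex or two adjacent light vertices. Vertex $3$ has a common successor with each of $1$ and $2$, and has at least two successors. If $\epsilon=2$, then $N_2$ consists of adjacent vertices of types $13$ and $23$, so $G=K_3\Box K_2$. If $\epsilon\geq3$, then $N_2$ is independent and contains a vertex $a$ of type $13$. The only common neighbor of $a$ and $2$ is $1$, a contradiction.

\case{2} $N_1$ is independent and $N_2$ contains a heavy vertex $y$.

If $N_2$ contains a second heavy vertex, both units are spent and $G=K_{3,3}$. Otherwise each vertex of $N_1$ has a light successor, so we may assume there are vertices $a$ and $b$ of types $12$ and $13$. If $\epsilon=2$, then $ab$ is the only horizontal edge and $N_2=\{y,a,b\}$. The only common neighbor of $2$ and $b$ is then $a$, a contradiction.

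Hence $\epsilon\geq3$ and $N_2$ is independent. The vertices $a$ and $b$ have a common successor $z$, which is heavy and spends the second unit. Thus $\epsilon=3$, $h=0$, $N_3=\{z\}$ and $\deg(z)=3$. Now $G$ is bipartite, so $|N_2|=3$ by Lemma \ref{Basic}(b), and $G=Q_3^+$.

\case{3} $N_1$ is independent and every vertex of $N_2$ is light.

All three types occur. Suppose vertices $a$ and $b$ of types $12$ and $13$ are adjacent. The pairs $\{2,b\}$ and $\{3,a\}$ each need a second common neighbor. This gives another horizontal edge at $b$ and another at $a$, so $h\geq3$, which is impossible. Edges in $N_2$ therefore join vertices of the same type. It follows that any two vertices of different types have a common heavy successor.

Suppose $|N_2|=3$. Then every vertex of $N_3$ is heavy, so $|N_3|\leq2$. If $|N_3|=1$, then $N_4$ is empty and $G=Q_3$. If $|N_3|=2$, then both units are spent and $G$ is bipartite of order $9$, contrary to Lemma \ref{Basic}(b).

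Suppose $|N_2|\geq4$. Every vertex of $N_2$ has a heavy successor, so both units are spent on heavy vertices of $N_3$. Hence $\epsilon=3$, $h=0$, and $N_3$ consists of at most two heavy vertices. Lemma \ref{Basic}(b) gives $|N_2|=|N_3|+2$. Thus $N_3$ consists of two vertices of degree $3$, and $N_2=\{a,a',b,c\}$, where $a$ and $a'$ have the same type. The two triples of predecessors must cover the pairs $ab,a'b,ac,a'c,bc$, so they are $\{a,b,c\}$ and $\{a',b,c\}$. Now $v,a,a'$ violate Lemma \ref{Basic}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{List}]
Every listed graph has $q=2$, because it is in (4) or arises from $K_2$, $K_3$ or $Q_3$ by extensions. For the converse we use induction on $n$. Lemma \ref{Basic}(a) gives $\delta(G)\geq2$, so $G=K_3$ if $n=3$. By Lemmas \ref{Cores} and \ref{Extend}, we may assume that $G$ is an extension at a vertex $v$ of a connected graph $H$ with $q(H)=2$. If $H=K_2$, then $G$ is $G_2$ with or without its chord.

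Otherwise put $\eta(G)=|E(G)|-2|V(G)|+4$, and let $\chi$ be $1$ for a chorded extension and $0$ for a plain one. Then
\[
1\geq\eta(G)=\eta(H)+(\deg_H(v)-2)+\chi.
\]
Since $\deg_H(v)\geq2$, the graph $H$ is on the list by induction, and all three terms are nonnegative. If all are zero, $G$ is a double-ended candle. If $\chi=1$, then $G$ is in (2). If $\deg_H(v)=3$, then $G$ is in (3).

In the remaining case, $G$ is a plain extension of a graph in (1), (2) or (3) at a vertex of degree $2$. In (1) and (2) such a vertex is an end of the candle. In (3) it is the tip of the wick, or the end of the candle farther from the wick. The extension lengthens the candle or the wick, so $G$ is in the same family as $H$.
\end{proof}

\section{The $[n-k,k]$ Allows Problem}

For $n\geq3$ and $1\leq k\leq n/2$, write $n+2k-2=sk+r$ with $0\leq r<k$, and define
\[
f(n,k)=k\binom s2+rs-2(k-1).
\]

\begin{theorem}\label{Main}
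Let $n\geq3$ and $1\leq k\leq n/2$. The minimum number of edges in a connected graph on $n$ vertices that achieves $[n-k,k]$ is $f(n,k)$. The graphs attaining the minimum are the balanced candelabra with $n$ vertices and $k$ bags, together with $Q_3$ when $(n,k)=(8,4)$.
\end{theorem}

We deduce the theorem from a family of linear inequalities, Proposition \ref{Linear}. Lemmas \ref{Identity} and \ref{Clique} track these inequalities when a parallel class is removed. Lemma \ref{Spread} handles the frames that cannot be reduced.

Write $\binom y2=y(y-1)/2$ for every integer $y$. This is nonnegative, and is zero only for $y\in\{0,1\}$. For an integer $s\geq3$ and a frame $X$ with $n$ vectors, dimension $k$ and $e$ edges, put
\[
\gamma_s=\binom{s-1}{2}+1,\qquad \sigma_s(X)=e-sn+\gamma_sk+2(s-1).
\]
Call $X$ \emph{$s$-standard} if its graph is a candelabrum with $k$ bags, each of size $s$ or $s+1$, and the private vertices of each bag have parallel vectors.

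\begin{proposition}\label{Linear}
If $X$ is a connected frame, then $\sigma_s(X)\geq0$ for all $s\geq3$. If $s\geq4$ and $\sigma_s(X)=0$, then $X$ is $s$-standard.
\end{proposition}

\begin{lemma}\label{Identity}
In the setting of Lemma \ref{Deflate}, let $d_j=|D_j|$. Let $a_j$ be the number of edges of $G$ inside $D_j$, and let $b_j$ be the number of non-edges of $G'$ inside $D_j$. Then
\begin{equation}\label{Excess}
\sigma_s(X)=\binom{|A\cup D|-s}{2}+\sum_{j=1}^c\Big(\sigma_s(X_j)+(d_j-2)(s-1-d_j)+a_j+b_j\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $m=|A\cup D|$. Every vertex of $A$ is adjacent to all other vertices of $A\cup D$ and to nothing else. By Lemma \ref{Deflate}(b),
\[
|E(G)|-|E(G')|=\binom m2+\sum_j\big(a_j+b_j-d_j(d_j-1)\big).
\]
Using $|A|=m-\sum_jd_j$ and $\gamma_s+2(s-1)=\binom{s+1}{2}$, we obtain
\[
\sigma_s(X)-\sum_j\sigma_s(X_j)=\binom m2-sm+\binom{s+1}2+\sum_j\big(sd_j-2(s-1)-d_j(d_j-1)+a_j+b_j\big).
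\]
The first three terms sum to $\binom{m-s}2$, and $sd_j-2(s-1)-d_j(d_j-1)=(d_j-2)(s-1-d_j)$.
\end{proof}

\begin{lemma}\label{Clique}
In the same setting, suppose that $X_j$ is $s$-standard and $b_j=0$. Then $D_j$ consists of private vertices of one bag. Consequently the vectors $x_u$ with $u\in D_j$ lie in a two-dimensional subspace.
\end{lemma}
\begin{proof}
The set $D_j$ is a clique in the graph of $X_j$. The bags containing a given vertex form a subtree, and pairwise intersecting subtrees of a tree have a common node. So $D_j$ lies in one bag $S$.

Suppose $u\in D_j$ belongs to a joint $S\cap S'$, and choose $z\in S'\setminus S$. The neighbors of $z$ in $S$ are the two vertices of this joint, and only $u$ among them lies in the clique $D_j$. Taking the inner product of $x'_z$ with the relation in Lemma \ref{Deflate}(c) gives a contradiction. Hence all vertices of $D_j$ are private. Their vectors $x'_u$ are parallel, and $x_u$ lies in the span of $x'_u$ and $w$.
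\end{proof}

Call a family of nonzero vectors \emph{spread} if no two are parallel and no four lie in a two-dimensional subspace. The next lemma does not require a frame. Its counting step adapts, to bases, the argument behind Fajtlowicz's bound on the independence number \cite{Fajtlowicz}.

\begin{lemma}\label{Spread}
Let $Y$ be a spread family of $p$ vectors that spans a space of dimension $\rho$ and whose graph has $e$ edges. For every integer $\tau\geq1$,
\[
\tau p-e\leq g_\tau\rho,\qquad\text{where } g_\tau=\tfrac14(\tau^2+\tau+2).
\]
\end{lemma}
\begin{proof}
We use induction on $\tau$, and then on $p$. For $\tau=1$, the quantity $p-e$ is at most the number of components, which is at most $\rho$.

Let $\tau\geq2$. Both sides are additive over components, so we may assume $Y$ is connected. Deleting a vertex of degree at least $\tau$ does not decrease the left side or increase the right side. So we may assume all degrees are at most $\tau-1$. If $2p\leq\tau\rho$, the result follows from the case $\tau-1$, because $g_\tau-g_{\tau-1}=\tau/2$. Assume then that $2p>\tau\rho$. This excludes $\rho=1$, where $p=1$. If $\rho=2$, it forces $p=3$ and $\tau=2$, but a connected graph on three vertices has a vertex of degree $2$. Thus $\rho\geq3$.

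Every nonempty, connected, linearly independent subfamily extends to a connected basis of the span of $Y$, chosen from $Y$. Indeed, if the span $U$ of the subfamily does not contain $Y$, then by connectivity some vector outside $U$ is not orthogonal to $U$, and it can be added.

Let $B\subseteq Y$ be any connected basis, inducing $e_B\geq\rho-1$ edges. Call a vector of $Y\setminus B$ \emph{special} if it has exactly one neighbor in $B$, and let $z$ be the number of special vectors. These are multiples of distinct members of the basis dual to $B$. So they are linearly independent, and $z\leq\rho$. Every other vector of $Y\setminus B$ has at least two neighbors in $B$. Counting the non-orthogonal pairs in $B\times Y$ gives $\tau\rho\geq\rho+2e_B+2(p-\rho)-z$. Therefore
\begin{equation}\label{BasisCount}
1\leq 2p-\tau\rho\leq\rho+z-2e_B.
\end{equation}
It follows that $e_B=\rho-1$ and $z\geq\rho-1$. In particular, every connected basis induces a tree.

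After changing the signs of some vectors, the Gram matrix of $B$ has the form $\lambda(I-C)$, where $\lambda>0$ and $C$ is nonnegative and irreducible with spectral radius less than $1$. Its inverse $\lambda^{-1}\sum_{i\geq0}C^i$ has no zero entry. This inverse is the Gram matrix of the dual basis, so the special vectors are pairwise adjacent. Three of them would extend to a connected basis containing a triangle. Hence $z=2$ and $\rho=3$, and \eqref{BasisCount} gives $2p=3\tau+1$.

The non-neighbors of a vector now lie in a plane, so there are at most three of them. Thus $p-4\leq\tau-1$, which leaves $(\tau,p)=(3,5)$ and $(5,8)$. In the first case, $B$ and the two special vectors already give five edges, so $3p-e\leq10<3g_3$. In the second case every degree is at least $4$, so $5p-e\leq24=3g_5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Linear}]
We use induction on $n$. Let $G$ be the graph of $X$. Since
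\begin{equation}\label{Difference}
\sigma_{s+1}(X)-\sigma_s(X)=(s-1)k+2-n,
\end{equation}
the sequence $\sigma_s(X)$, $s\geq3$, has a minimum. It suffices to prove the proposition for each $s$ at which the minimum is attained.

Suppose the minimum is attained only at $s=3$. Then $n\leq2k+1$, and $\sigma_3(X)=(e-2n+4)-(n-2k)$. This is nonnegative, by inspection if $n\leq2$ and by Theorem \ref{List} if $n\geq3$.

We may therefore fix a minimizing $s\geq4$. By \eqref{Difference},
\begin{equation}\label{Range}
(s-2)k+2\leq n\leq(s-1)k+2.
\end{equation}

\case{1} Some parallel class $A$ has $d_j\leq s-1$ for all $j$.

By induction and Lemma \ref{Deflate}(c), every term in \eqref{Excess} is nonnegative, so $\sigma_s(X)\geq0$. Suppose equality holds. Then $|A\cup D|\in\{s,s+1\}$, each $X_j$ is $s$-standard, and $a_j=b_j=0$. By Lemma \ref{Clique}, $D_j$ consists of private vertices of one bag of $X_j$, and their vectors in $X$ lie in a plane. These vectors are pairwise orthogonal because $a_j=0$, so $d_j=2$.

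By Lemma \ref{Deflate}(b), $G$ is the candelabrum obtained from those of $X_1,\ldots,X_c$ by adding the bag $A\cup D$ with joints $D_1,\ldots,D_c$. It has $k$ bags. Since $x_u=x'_u$ for $u\notin A\cup D$, the frame $X$ is $s$-standard.

\vskip.3\baselineskip
From now on, every parallel class has $d_j\geq s$ for some $j$. In particular $\delta(G)\geq s$. We show that $\sigma_s(X)>0$ in each remaining case.

\case{2} Two vectors of $X$ are parallel.

Their vertices have degree at least $s+1$. Merging them gives a connected frame $X'$ with one vertex fewer and at least $s+1$ edges fewer. Thus $\sigma_s(X)\geq\sigma_s(X')+1>0$.

\case{3} No two vectors are parallel, but the vectors of a set $F$ of four vertices lie in a plane $\Pi$.

Any two of the four vectors span $\Pi$, and each is orthogonal to at most one of the others.

First suppose some $u\in F$ has degree $s$. For the class $A=\{u\}$ we must have $c=1$ and $d_1=s$, so \eqref{Excess} reads
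\[
\sigma_s(X)=\sigma_s(X_1)+a_1+b_1-(s-2).
\]
The vertex $u$ has two neighbors in $F$. Each of its other $s-2$ neighbors is not orthogonal to $\Pi$, and so is adjacent to one of these two. Hence $a_1\geq s-2$. If $\sigma_s(X)\leq0$, then $\sigma_s(X_1)=b_1=0$ and $a_1=s-2$. By induction and Lemma \ref{Clique}, the $s$ neighbors of $u$ then have coplanar vectors. No two are parallel, so $a_1\geq s(s-2)/2>s-2$, a contradiction.

We may now assume that all vertices of $F$ have degree at least $s+1$. We remove some of them by Carath\'eodory's argument, as is done for scalable frames in \cite{Cahill}. The symmetric operators on $\Pi$ form a space of dimension $3$, so there is a nontrivial relation $\sum_{u\in F}c_ux_ux_u^T=0$. Taking traces shows that the $c_u$ have both signs. Replacing each $x_u$ by $\sqrt{1+tc_u}\,x_u$ preserves $\sum_{u\in F}x_ux_u^T$ for all $t$ in a closed interval. At its two endpoints, the vectors of two disjoint nonempty sets $Z_+,Z_-\subseteq F$ vanish. The surviving vectors still span $\Pi$, so $|Z_\pm|\leq2$. Each of $G-Z_+$ and $G-Z_-$ is the graph of a frame of dimension $k$.

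We claim that one of these graphs is connected. A vertex outside $F$ with a neighbor in $Z_\pm$ has a neighbor in $F\setminus Z_\pm$. So $G-Z_\pm$ is connected provided that $F\setminus Z_\pm$ lies in one of its components. Suppose $G-Z_+$ is disconnected. Then $Z_+=\{y,y'\}$ and $F\setminus Z_+=\{u,u'\}$, where $u$ and $u'$ are nonadjacent and have no common neighbor outside $F$. Choose a neighbor $z\notin F$ of $u$. The projection of $x_z$ onto $\Pi$ is a nonzero multiple of $x_u$, so $z$ is adjacent to $y$ and $y'$. Both $u$ and $u'$ are adjacent to $y$, and $Z_-\subseteq\{u,u'\}$. Hence $G-Z_-$ is connected, proving the claim.

The resulting connected frame $X'$ has lost either one vertex and at least $s+1$ edges, or two vertices and at least $2s+1$ edges. Thus $\sigma_s(X)\geq\sigma_s(X')+1>0$.

\case{4} $X$ is spread.

Suppose $\sigma_s(X)\leq0$. By \eqref{Range},
\[
(s+2)n-2e=2k+2s+(s-2)\big((s-1)k+2-n\big)-2\sigma_s(X)>0,
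\]
so $\delta=\delta(G)\leq s+1$. Take the distance partition from a vertex of degree $\delta$. Let $h_i$ be the number of edges in $N_i$, and let $\rho_i$ be the dimension of the span of its vectors. The spans for even $i$ are mutually orthogonal, as are those for odd $i$. Since $\rho_0=1$, we have $\sum_{i\geq1}\rho_i\leq2k-1$.

Because $g_{s-2}=\gamma_s/2$, Lemma \ref{Spread} gives
\[
\varphi_i:=h_i-(s-2)|N_i|+\tfrac12\gamma_s\rho_i\geq0.
\]
Substituting in \eqref{BFS},
\[
e\geq2n-2-\delta+\beta+(s-2)(n-1)-\tfrac12\gamma_s(2k-1)+\varphi_\epsilon,
\]
which is equivalent to
\begin{equation}\label{Final}
\sigma_s(X)\geq s-2-\delta+\tfrac12\gamma_s+\beta+\varphi_\epsilon.
\end{equation}
If $s\geq5$, then $\gamma_s\geq7$ and the right side is positive, a contradiction.

It remains to treat $s=4$. Here $\delta\in\{4,5\}$, and \eqref{Final} reads $\sigma_4(X)\geq4-\delta+\beta+\varphi_\epsilon$. If $\epsilon=1$, then $n\in\{5,6\}$ and $k\leq2$ by \eqref{Range}, so $X$ is not spread. Hence $\epsilon\geq2$. Let $p=|N_\epsilon|$, and let $\beta'\leq\beta$ be the contribution of $N_\epsilon$ to $\beta$. Summing degrees over $N_\epsilon$ gives $\beta'+2h_\epsilon\geq(\delta-2)p$. Lemma \ref{Spread} with $\tau=3$ gives $7\rho_\epsilon\geq6p-2h_\epsilon$, and therefore $7\varphi_\epsilon\geq3h_\epsilon-2p$. Combining these,
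\[
14(\beta'+\varphi_\epsilon)\geq11\beta'+(3\delta-10)p.
\]
If $\delta=4$, the right side is positive. If $\delta=5$, then either $\beta'\geq1$, or every vertex of $N_\epsilon$ has at least three neighbors in $N_\epsilon$ and $p\geq4$. In both cases the right side exceeds $14$. So $\beta+\varphi_\epsilon>\delta-4$ and $\sigma_4(X)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Write $n+2k-2=sk+r$ with $0\leq r<k$. Then $s\geq3$, and direct expansion gives
\[
f(n,k)=sn-\gamma_sk-2(s-1).
\]
So the lower bound is the inequality $\sigma_s\geq0$.

A balanced candelabrum with $n$ vertices and $k$ bags has $r$ bags of size $s+1$ and $k-r$ of size $s$. It has $f(n,k)$ edges by \eqref{Counts}, and achieves $[n-k,k]$ by Lemma \ref{qCandelabrum}. One exists with $T$ a path: since $n+2k-2\geq4k-2$, at most two bags have size $3$, and these can be placed at the ends. The cube has $12=f(8,4)$ edges, and achieves $[4,4]$ by Lemma \ref{Basic}(b).

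Conversely, suppose $G$ attains the bound. If $n\geq2k+2$, then $s\geq4$, and $G$ is a balanced candelabrum with $k$ bags by Proposition \ref{Linear}. Otherwise $f(n,k)$ is $2n-4$ for $n=2k$ and $2n-3$ for $n=2k+1$. By Theorem \ref{List}, $G$ is then $G_k$, $G'_k$ or $Q_3$.
\end{proof}

\section{Tur\'an's Theorem and Sparse Orthogonal Rows}

Let $t(N,k)$ be the number of edges in a disjoint union of $k$ cliques, as equal in size as possible, on $N$ vertices. By Lemma \ref{Basic}(b) and Tur\'an's theorem, a graph that achieves $[n-k,k]$ has at least $t(n,k)$ edges. Theorem \ref{Main} gives the exact cost of connectivity, since
\[
f(n,k)=t(n+2k-2,k)-2(k-1).
\]

The number $n+2k-2$ has appeared in a related problem. Cheon and Shader \cite{Cheon} showed that, for $n\geq2k$, it is the least number of nonzero entries in a connected $k\times n$ matrix with orthogonal rows; see also \cite{Casazza}. The vectors $w_i$ of Lemma \ref{qCandelabrum} form such a sparsest matrix $W$. That result counts the entries of $W$, whereas Theorem \ref{Main} counts those of $W^TW$. Cancellation can make $W^TW$ sparse when $W$ is not, so the first count does not directly bound the second.

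Reid and Thomassen \cite{Reid} obtained the bound $2n-4$ from the condition in Lemma \ref{Basic}(a) alone. The plain extension is modeled on the reverse of the condensing operation of Gibson and Zhang \cite{Gibson}. The conditions in Lemma \ref{Basic} do not suffice for Theorem \ref{Main}. For example, $K_3\Box K_2$ satisfies all three with $k=2$, but has $9<f(6,2)=10$ edges.

\section{Conclusion and Future Directions}

The inequalities $\sigma_3\geq0$ and $\sigma_4\geq0$ take a simple form in terms of the difference of the multiplicities.

\begin{corollary}
If a connected graph $G$ on $n$ vertices is described by a matrix with exactly two eigenvalues, whose multiplicities differ by $d$, then
\[
|E(G)|\geq\max\{2n-4+d,\ 2n-6+2d\}.
\]
\end{corollary}

Thus the dependence on parity in \cite{Sparsity} reflects the fact that $d\geq1$ when $n$ is odd. For $n=10$, where \cite{Sparsity} gives $16$ edges, the exact minima for $k=5,4,3,2,1$ are $16,18,22,28,45$. For $n=6$, Theorem \ref{List} gives exactly three graphs with nine edges, namely $K_{3,3}$, $K_3\Box K_2$, and $G_3$ with a chord. This agrees with the account of graphs of order $6$ in \cite{Sparsity}.

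Two questions remain open here. First, which connected graphs with $q(G)=2$ have $2n-2$ or $2n-1$ edges? By Lemma \ref{Extend}, it is enough to find those with minimum degree at least $3$. Second, does Theorem \ref{Main} hold for complex Hermitian matrices? Case 3 in the proof of Proposition \ref{Linear} depends on the real field, because the Hermitian operators on a plane form a space of dimension $4$.

\end{document}
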